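\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{thmF}{Theorem F}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{technical}{Technical aspects of the proofs}

\numberwithin{equation}{section}

\newcommand{\Lap}{\Delta}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
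\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Yang-Mills stability and the holonomy of Ricci-flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether stability forces a Ricci-flat metric to have special holonomy, measuring stability by the Yang-Mills energy of the Levi-Civita connection. We prove: (A) a compact oriented Ricci-flat four-manifold is locally hyperk\"ahler if and only if this connection is stable on the complexified tangent bundle, (B) otherwise its Morse index is at least $\frac52(\chi+3|\tau|)$, (C) in every dimension, stability of all tensor bundles imposes a polygon inequality on the curvature. As applications, we determine the Ricci-flat local maxima of a coupled $\lambda$-functional in dimension four, extend (A) to ALE spaces, and characterize parallel spinors by stability in dimensions up to five. The question whether nonpositivity of the Lichnerowicz Laplacian alone forces special holonomy is not settled here.
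\end{abstract}

\maketitle

\section{Introduction}

Every known compact Ricci-flat manifold has special holonomy, in the sense that its universal cover carries a parallel spinor. Whether there are others is a basic open problem \cite[Sec. 0.I]{Be}, already in dimension four. One may hope to single out the known examples variationally. Ricci-flat metrics are the critical points of Perelman's functional \cite{Pe},
\begin{equation}
\lambda(g)=\inf\Big\{\int_M\big(4|\nabla w|^2+R_gw^2\big)dV_g\;;\;\int_Mw^2dV_g=1\Big\},
\end{equation}
whose second variation is governed by the Lichnerowicz Laplacian $\Lap^L=\Lap+2\Rm$ \cite{CHI}. Special holonomy implies $\Lap^L\leq0$ \cite{Wa,DWW}. Acharya conjectured that, conversely, stable Ricci-flat metrics on compact simply connected manifolds have special holonomy \cite{Ac}.\\

The Lichnerowicz Laplacian belongs to a family of operators. If $V$ is a Euclidean vector bundle with a metric connection of curvature $F$, and $a$ is a $V$-valued 1-form, put
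\begin{equation}\label{defL}
(L_Va)(Y)=(\nabla^*\nabla a)(Y)+a(\Rc\,Y)+2\sum_iF(e_i,Y)a(e_i),
\end{equation}
and $Q_V(a)=\int_M\langle L_Va,a\rangle$. We call $V$ \emph{stable} if $Q_V(a)\geq0$ for all compactly supported $a$. A \emph{tensor bundle} is a parallel subbundle of some $TM^{\otimes k}$, with the Levi-Civita connection. For a compact Ricci-flat manifold this leads to three conditions:
\begin{enumerate}[i.]
\item\label{lin} \emph{(Linear stability)} The bundle $TM$ is stable. This is equivalent to $\Lap^L\leq0$.
\item\label{ym} \emph{(Yang-Mills stability)} The bundle $TM\otimes TM$ is stable. Equivalently, the Yang-Mills energy of unitary connections on $TM\otimes\C$ has nonnegative second variation at the Levi-Civita connection.
\item\label{full} \emph{(Full stability)} All tensor bundles are stable.
\end{enumerate}
The spinor argument of \cite{Wa,DWW} shows that special holonomy implies \ref{full}, and hence \ref{lin} and \ref{ym}.

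The dynamical meaning of \ref{lin} is well understood through the work of Sesum \cite{Se}, Haslhofer \cite{Has} and Haslhofer-M\"uller \cite{HM}. Results that pass from stability to holonomy have needed additional structure. Biquard-Ozuch treat conformally K\"ahler metrics \cite{BO}, and Ozuch treats ALF metrics with a bounded Killing field \cite{Oz}. For Yang-Mills connections, the theorems of Bourguignon-Lawson \cite{BL}, Taubes \cite{Ta} and Stern \cite{St} relate stability to self-duality on homogeneous four-manifolds. A compact simply connected Ricci-flat manifold has no Killing fields, so arguments based on symmetry do not apply to it.\\

We show that in dimension four condition \ref{ym} is equivalent to special holonomy, with no assumption on symmetry, curvature or spin structure. There are three main results (A,B,C), followed by three applications (D,E,F).

All manifolds are connected and without boundary. A four-manifold is \emph{locally hyperk\"ahler} if its restricted holonomy lies in $\mathrm{SU}_2$. In the oriented case this means that $\Rc=0$ and that one of the halves $W^\pm$ of the Weyl tensor vanishes identically. We write $\YM(A)=\frac12\int_M|F_A|^2$, and $S^2_0$ for the bundle of traceless symmetric 2-tensors.

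\begin{thmA}[Stability and holonomy]
For a compact oriented Ricci-flat four-manifold $(M,g)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $g$ is locally hyperk\"ahler.
\item The Levi-Civita connection minimizes $\YM$ among all unitary connections on $TM\otimes\C$.
\item The second variation of $\YM$ at this connection is nonnegative.
\item The bundle $S^2_0$ is stable.
\end{enumerate}
\end{thmA}

The new implication is (d)$\Rightarrow$(a). By Hitchin's classification \cite{Hi}, it shows that $M$ is finitely covered by a flat torus or a $\mathrm{K}3$ surface. Complexifying is essential, because the Levi-Civita connection of every compact Einstein four-manifold minimizes $\YM$ among $\mathrm{SO}_4$-connections \cite{AHS}.\\

Theorem A follows from a lower bound for the number of unstable directions in terms of the Euler characteristic $\chi$ and the signature $\tau$.

\begin{thmB}[Morse index]
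Let $(M,g)$ be a compact oriented Einstein four-manifold with scalar curvature $R\geq0$ that is not locally hyperk\"ahler. Then $L_{S^2_0}$ has at least
\begin{equation}
\tfrac52\big(\chi(M)+3|\tau(M)|\big)>0
\end{equation}
negative eigenvalues, counted with multiplicity. The same bound holds for the Yang-Mills Morse index of the Levi-Civita connection on $TM\otimes\C$.
\end{thmB}

Our third theorem is local and holds in every dimension. A 2-form has a normal form $\sum_{k}f_k\,e^{2k-1}\wedge e^{2k}$ in an orthonormal basis, with $f_1\geq f_2\geq\ldots\geq0$. We call the $f_k$ its \emph{rotation numbers}.

\begin{thmC}[Polygon inequality]
Let $(M^n,g)$ be a Riemannian manifold, not necessarily complete, all of whose tensor bundles are stable. Then at every point each 2-form in the image of the curvature operator $\cR$ satisfies
\begin{equation}\label{polygon}
f_1\leq f_2+\ldots+f_{\lfloor n/2\rfloor}.
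\end{equation}
In particular, $\dim\ker\cR\geq n-1$ everywhere.
\end{thmC}

Thus full stability forces the curvature to be degenerate at every point, as it is for special holonomy. Equality in (\ref{polygon}) holds on hyperk\"ahler four-manifolds.\\

These results fall short of the original problems. They do not decide whether compact Ricci-flat metrics with holonomy $\mathrm{SO}_n$ exist. They also do not decide whether \ref{lin} alone implies special holonomy, or whether \ref{lin} can fail (the positive mass problem of \cite{CHI}). They do show that in dimension four the expected picture holds once $\lambda$ is coupled, however weakly, to a connection.

\begin{corD}[Local maxima of the coupled $\lambda$-functional]
Let $(M,g_0)$ be a compact oriented Ricci-flat four-manifold, let $A_0$ be the Levi-Civita connection on the Hermitian bundle $E=(TM,g_0)\otimes\C$, and let $\alpha>0$. Then $(g_0,A_0)$ is a critical point of
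\begin{equation}
\lambda_\alpha(g,A)=\lambda(g)-\alpha\,\YM_g(A),
\end{equation}
where $g$ is a metric on $M$ and $A$ is a unitary connection on $E$. If $g_0$ is locally hyperk\"ahler, this point is a global maximum. Otherwise it is not a local maximum, even in the $C^\infty$-topology.
\end{corD}

Next, Bando-Kasue-Nakajima conjectured that simply connected Ricci-flat ALE four-manifolds are hyperk\"ahler \cite{BKN}. Yan recently proved this when the group at infinity has order two \cite{Ya}. Under a stability hypothesis we obtain it for all groups.

\begin{thmE}[ALE spaces]
An oriented Ricci-flat ALE four-manifold is locally hyperk\"ahler if and only if $S^2_0$ is stable.
\end{thmE}

Finally, Theorem C yields a converse to the spinor argument in low dimensions.

\begin{thmF}[Parallel spinors]
A Ricci-flat four-manifold, complete or not, all of whose tensor bundles are stable is locally hyperk\"ahler. A compact Ricci-flat manifold of dimension $n\leq5$ is fully stable if and only if its universal cover has a nonzero parallel spinor.
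\end{thmF}

\begin{technical}
On an Einstein four-manifold the connection on $\Lambda^+$ is an instanton, and the index theorem provides infinitesimal deformations $a$ of it. We rotate $a$ by the three local complex structures $J_\beta$ spanning $\Lambda^-$ and form
\begin{equation}
\Phi a=\sum_{\beta=1}^3(a\circ J_\beta)\otimes J_\beta .
\end{equation}
This is a globally defined 1-form with values in $\Lambda^+\otimes\Lambda^-\cong S^2_0$. The main step is Lemma \ref{keylemma}, which in the Ricci-flat case gives $L\Phi a=2W^-\Phi a$. Since $W^-$ is traceless, $Q(\Phi a)=0$. A nonnegative operator annihilates every null vector of its quadratic form, so stability gives $W^-=0$.

The idea of combining the index theorem with a quaternionic structure to find unstable directions is due to Taubes \cite{Ta}, in his work on $S^4$. Here no global quaternionic structure is needed, because $\sum J_\beta\otimes J_\beta$ is parallel even though the $J_\beta$ are not. Theorem C rests on the Nielsen-Olesen instability of constant fields \cite{NO}, which we transplant to $M$ by a semiclassical limit in the representation (compare \cite{ST}).
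\end{technical}

Section \ref{variational} relates $L_V$ to the Yang-Mills energy. Section \ref{indexsection} counts the deformations of $\Lambda^\pm$. We prove A, B, C and D in Section \ref{mainsection}, and E and F in Section \ref{applications}. The appendix recalls the spinor argument.

\section{The variational structure}\label{variational}

The material in this section is standard \cite{BL,AHS}, and we include it to fix signs. We use $F(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and write $\Rm(X,Y)$ for the curvature of $TM$. We identify $X\wedge Y$ with the endomorphism $Z\mapsto\langle X,Z\rangle Y-\langle Y,Z\rangle X$, so that
\begin{equation}\label{curvop}
\Rm(X,Y)=-\cR(X\wedge Y)
\end{equation}
and $\cR$ is the identity on the unit sphere. For 2-forms, $|\omega|^2=\sum_{i<j}|\omega_{ij}|^2$. The covariant exterior derivative is denoted by $d$. We will use that Einstein metrics are real analytic \cite[Thm. 5.26]{Be}.

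For a compactly supported $V$-valued 1-form $a$ let
\begin{equation}
H_V(a)=\int_M\Big(|da|^2+\sum_{i,j}\langle F_{ij}a_i,a_j\rangle\Big).
\end{equation}
The Weitzenb\"ock formula $((dd^*+d^*d)a)_j=\nabla^*\nabla a_j+\sum_i\Rc_{ij}a_i+\sum_iF_{ij}a_i$ gives
\begin{equation}\label{QandH}
Q_V(a)=H_V(a)+\norm{d^*a}_{L^2}^2 .
\end{equation}

Let $A$ be a connection with adjoint bundle $V$. From $(F_{A+ta})_{ij}=F_{ij}+t(da)_{ij}+t^2[a_i,a_j]$ we get
\begin{equation}\label{secondvar}
\tfrac{d^2}{dt^2}\big|_0\YM(A+ta)=H_V(a).
\end{equation}
Suppose that $M$ is compact and $A$ is critical. By gauge invariance, $H_V(a)$ is unchanged when $a$ is projected to $\ker d^*$. Hence $H_V\geq0$ if and only if $Q_V\geq0$.

The Levi-Civita connection of an Einstein metric is critical, by the second Bianchi identity. The adjoint bundle of $TM\otimes\C$ is $\Lambda^2\oplus iS^2\cong TM\otimes TM$. This proves the equivalence stated in \ref{ym}. If $\Rc=0$, then $L_{TM}$ acts as the Hodge Laplacian on 2-forms and as $-\Lap^L$ on symmetric 2-tensors. This proves the equivalence stated in \ref{lin}.

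\begin{lemma}\label{instantonlemma}
Let $M$ be an oriented four-manifold and assume that the curvature of $V$ is self-dual. Then $L_V=2d^*d^-+dd^*$, where $d^\pm a$ are the self-dual and anti-self-dual parts of $da$. In particular, $V$ is stable.
\end{lemma}

\begin{proof}
Let $a$ have compact support. By Stokes' theorem and $*F=F$,
\begin{equation}
\norm{d^+a}^2_{L^2}-\norm{d^-a}^2_{L^2}=\int_M\langle a\wedge(F\wedge a)\rangle=-\int_M\sum_{i,j}\langle F_{ij}a_i,a_j\rangle .
\end{equation}
Thus $H_V(a)=2\norm{d^-a}_{L^2}^2$, and the claim follows from (\ref{QandH}) by polarization.
\end{proof}

\section{The index theorem and infinitesimal deformations}\label{indexsection}

On an oriented Riemannian four-manifold consider the elliptic operators
\begin{equation}
\cD_\pm=d^*\oplus\sqrt2\,d^\mp:\ \Omega^1(\Lambda^\pm)\to\Omega^0(\Lambda^\pm)\oplus\Omega^\mp(\Lambda^\pm).
\end{equation}
Reversing the orientation interchanges them. If $g$ is Einstein, then $\cR$ preserves $\Lambda^\pm$ and equals $W^\pm+\frac R{12}$ there. So the curvature of $\Lambda^+$ is self-dual, that of $\Lambda^-$ is anti-self-dual, and Lemma \ref{instantonlemma} gives
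\begin{equation}\label{kernel}
\cD_\pm a=0\quad\Rightarrow\quad L_{\Lambda^\pm}a=0 .
\end{equation}

\begin{proposition}\label{closedindex}
If $M$ is compact, then $\ind\cD_\pm=\frac52(\chi\pm3\tau)$ for every metric.
\end{proposition}

\begin{proof}
By the index theorem, $d^*\oplus d^-$ with coefficients in a real bundle $V$ has index $2p_1(V)-\frac12\operatorname{rank}(V)(\chi-\tau)$, see \cite[Sec. 6]{AHS}. Insert $\operatorname{rank}\Lambda^+=3$ and $p_1(\Lambda^+)=2\chi+3\tau$. For $\cD_-$, reverse the orientation.
\end{proof}

Now let $M$ be an oriented Ricci-flat ALE four-manifold, asymptotic to $\R^4/\Gamma$. Here $\Gamma\subset\mathrm{SO}_4$ is finite and acts freely on $S^3$. We let $\cD_\pm$ act between the weighted H\"older spaces $C^{1,\kappa}_{-3/2}\to C^{0,\kappa}_{-5/2}$, where the subscript is the rate of growth in the radius $r$.

On $\R^4$ the operators $\cD_\pm^*\cD_\pm$ and $\cD_\pm\cD_\pm^*$ are the componentwise Laplacian. Hence all indicial roots are integers, and $\cD_\pm$ is Fredholm \cite{LM}. On the orbifold $\R^4/\Gamma$ its kernel and cokernel consist of decaying fields with harmonic components, so both vanish.

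\begin{proposition}\label{aleindex}
If $\Gamma$ is nontrivial, then $\ind\cD_++\ind\cD_-=5\chi(M)-1>0$.
\end{proposition}

\begin{proof}
Write $I=\ind\cD_++\ind\cD_-$. Without changing $I(M)$, we deform the metric so that it is flat outside a compact set. Let $K\subset M$ be a large compact region with boundary $S^3/\Gamma$, and let $\bar K$ be $K$ with the opposite orientation. Form the compact manifold $M'=K\cup\bar K$ and the compact orbifold $X'=(B^4/\Gamma)\cup\bar K$. The excision property of the index \cite[Sec. 7.1]{DK} gives
\begin{equation}
I(M)=I(M)-I(\R^4/\Gamma)=I(M')-I(X').
\end{equation}
By Proposition \ref{closedindex}, $I(M')=5\chi(M')=10\chi(M)$.

By Kawasaki's theorem \cite{Ka}, the index on $X'$ is the integral of the usual index density, plus $|\Gamma|^{-1}$ times the sum of the Atiyah-Bott fixed point terms of the elements $\gamma\neq1$. The two integrals add up to $5\chi_{\mathrm{orb}}(X')=5\chi(M)+5/|\Gamma|$. The fixed point term for $\cD_\pm$ is
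\begin{equation}
\ell_\pm(\gamma)=\frac{(\tr\gamma-1-\tr\gamma|_{\Lambda^\mp})\,\tr\gamma|_{\Lambda^\pm}}{\det(1-\gamma)} .
\end{equation}
Let $\gamma$ have rotation angles $\theta_1,\theta_2$, and put $c_\pm=\cos\frac{\theta_1\pm\theta_2}2$. Then
\begin{equation}
\tr\gamma=4c_+c_-,\qquad\tr\gamma|_{\Lambda^\pm}=4c_\pm^2-1,\qquad\det(1-\gamma)=4(c_+-c_-)^2,
\end{equation}
and therefore
\begin{equation}
\ell_+(\gamma)+\ell_-(\gamma)=\frac{c_-(4c_+^2-1)-c_+(4c_-^2-1)}{c_+-c_-}=1+\tr\gamma .
\end{equation}
Since $\Gamma$ fixes no nonzero vector, $\sum_{\gamma\neq1}(1+\tr\gamma)=|\Gamma|-5$. Thus $I(X')=5\chi(M)+1$ and $I(M)=5\chi(M)-1$.

Finally, the Gauss-Bonnet formula for the original metric reads $\chi(M)=|\Gamma|^{-1}+\frac1{8\pi^2}\int_M|\cR|^2$. So the integer $\chi(M)$ is at least one.
\end{proof}

\section{Null directions, Morse index and the polygon inequality}\label{mainsection}

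Let $M$ be an oriented four-manifold, and regard $\Lambda^\pm$ as commuting bundles of skew-symmetric endomorphisms. Locally $\Lambda^-$ is spanned by anticommuting orthogonal complex structures $J_1,J_2,J_3=J_1J_2$. We scale the metric of the coefficient bundle $\Lambda^-$ so that they are orthonormal. Define
\begin{equation}
\Phi:T^*M\otimes V\to T^*M\otimes V\otimes\Lambda^-,\qquad(\Phi a)(Y)=\sum_\beta a(J_\beta Y)\otimes J_\beta .
\end{equation}
The tensor $\sum J_\beta\otimes J_\beta$ is the inverse metric of $\Lambda^-$. Hence $\Phi$ is independent of the frame and parallel.

\begin{lemma}\label{keylemma}
Assume that $g$ is Einstein and that the curvature of $V$ is self-dual. Then
\begin{equation}\label{keyidentity}
L_{V\otimes\Lambda^-}\Phi a=\Phi L_Va+\big(2W^--\tfrac R3\big)\Phi a,
\end{equation}
where $W^-$ acts on the factor $\Lambda^-$. Moreover, at every point,
\begin{equation}\label{pointwise}
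|\Phi a|^2=3|a|^2,\qquad\langle W^-\Phi a,\Phi a\rangle=0,\qquad|W^-\Phi a|^2=|W^-|^2|a|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two terms of (\ref{defL}) commute with $\Phi$, since $\Phi$ is parallel and $g$ is Einstein. The curvature of $V\otimes\Lambda^-$ is a sum of two terms, which we treat separately.

Self-dual forms are invariant under each $J_\beta$, so the curvature $F$ of $V$ satisfies $F(J_\beta X,J_\beta Y)=F(X,Y)$. As $J_\beta e_i$ is again an orthonormal basis,
\begin{equation}
\sum_iF(e_i,Y)a(J_\beta e_i)=\sum_iF(J_\beta e_i,J_\beta Y)a(J_\beta e_i)=\sum_iF(e_i,J_\beta Y)a(e_i).
\end{equation}
So this term also commutes with $\Phi$.

The curvature of $\Lambda^-$ acts by $J\mapsto[\Rm(X,Y),J]$, and only the $\Lambda^-$-part of $\Rm(X,Y)$ contributes. At the point under consideration choose the frame so that $W^-J_\beta=w_\beta J_\beta$, and put $\mu_\beta=w_\beta+\frac R{12}$. The $\Lambda^-$-part of $X\wedge Y$ is $\frac12\sum_\gamma\langle J_\gamma X,Y\rangle J_\gamma$. By (\ref{curvop}), the $\Lambda^-$-part of $\Rm(e_i,Y)$ is therefore $\frac12\sum_\gamma\mu_\gamma\langle e_i,J_\gamma Y\rangle J_\gamma$. This gives
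\begin{align}
\sum_{i,\beta}a(J_\beta e_i)\otimes[\Rm(e_i,Y),J_\beta]
&=\sum_{\beta\neq\gamma}\mu_\gamma\,a(J_\beta J_\gamma Y)\otimes J_\gamma J_\beta\nonumber\\
&=-\sum_\delta\Big(\sum_{\gamma\neq\delta}\mu_\gamma\Big)a(J_\delta Y)\otimes J_\delta\nonumber\\
&=\sum_\delta\big(w_\delta-\tfrac R6\big)a(J_\delta Y)\otimes J_\delta .
\end{align}
The second line uses $J_\beta J_\gamma=-J_\gamma J_\beta=\pm J_\delta$ for distinct $\beta,\gamma,\delta$, and the third uses $\sum w_\beta=0$. Together with the factor $2$ in (\ref{defL}), this proves (\ref{keyidentity}).

Finally, $|a\circ J_\beta|=|a|$. Hence the left-hand sides in (\ref{pointwise}) equal $|a|^2$ times $3$, $\sum w_\beta$ and $\sum w_\beta^2$, respectively.
\end{proof}

We will take $V=\Lambda^+$. Composition of endomorphisms is a parallel isomorphism $\Lambda^+\otimes\Lambda^-\to S^2_0$, isometric up to a constant. We abbreviate $L=L_{S^2_0}$ and $Q=Q_{S^2_0}$.

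\begin{proof}[Proof of Theorem B]
Orient $M$ so that $\tau\geq0$. The metric is not flat, so $\chi=\frac1{8\pi^2}\int_M|\cR|^2>0$. Let $N=\Phi(\ker\cD_+)$. Since $\Phi$ is injective, Proposition \ref{closedindex} gives
\begin{equation}
\dim N\geq\tfrac52(\chi+3|\tau|)>0 .
\end{equation}
By (\ref{kernel}) and Lemma \ref{keylemma}, every $b=\Phi a\in N$ satisfies
\begin{equation}
Lb=\big(2W^--\tfrac R3\big)b,\qquad Q(b)=-\tfrac R3\norm{b}_{L^2}^2 .
\end{equation}
If $R>0$, then $Q$ is negative definite on $N$.

Suppose that $R=0$. Then $Q$ vanishes on $N$. By hypothesis $W^-$ is not identically zero, so by analyticity it is nonzero on a dense set. Since $|Lb|=2|W^-||a|$, the operator $L$ is injective on $N$. Now
\begin{equation}
Q(b-tLb)=-2t\norm{Lb}_{L^2}^2+t^2Q(Lb).
\end{equation}
As $N$ is finite dimensional, there is a $t>0$ for which this is negative for all $b\in N\setminus\{0\}$. Thus $(1-tL)N$ has the same dimension as $N$, and $Q$ is negative definite on it.

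In both cases the minimax principle gives at least $\dim N$ negative eigenvalues. The bundle $iS^2_0$ is a parallel summand of the adjoint bundle of $TM\otimes\C$. So the bound for the Morse index follows from (\ref{secondvar}) and the inequality $H_V\leq Q_V$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For every metric on $M$ and every unitary connection $A$ on $E=TM\otimes\C$,
\begin{equation}\label{topbound}
\YM(A)\geq\tfrac12\Big|\int_M\big(|F_A^+|^2-|F_A^-|^2\big)\Big| .
\end{equation}
By Chern-Weil theory the right-hand side depends only on $E$. If (a) holds, the Levi-Civita connection is self-dual or anti-self-dual and attains equality. This gives (b), and (b)$\Rightarrow$(c) is immediate. The implication (c)$\Rightarrow$(d) follows from (\ref{QandH}) and (\ref{secondvar}), and (d)$\Rightarrow$(a) follows from Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary D]
The metric $g_0$ is critical for $\lambda$, and $A_0$ is critical for $\YM_{g_0}$. In dimension four the gradient of $\YM_g(A)$ with respect to $g$ is a multiple of $\sum_k\langle F^+_{ik},F^-_{jk}\rangle$. It vanishes at $(g_0,A_0)$, because there $F^+$ and $F^-$ take values in the orthogonal subbundles $\Lambda^+$ and $\Lambda^-$. So $(g_0,A_0)$ is critical for $\lambda_\alpha$.

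If $g_0$ is not locally hyperk\"ahler, Theorem B gives a smooth $a$ with $\YM_{g_0}(A_0+ta)<\YM_{g_0}(A_0)$ for all small $t\neq0$. So $(g_0,A_0)$ is not a local maximum.

If $g_0$ is locally hyperk\"ahler, then $M$ is finitely covered by $T^4$ or $\mathrm{K}3$ \cite{Hi}. Neither admits positive scalar curvature \cite[Ch. IV]{LaM}. A metric with $\lambda>0$ has positive conformal Laplacian $-6\Lap+R$, so it is conformal to a metric of positive scalar curvature. Hence $\lambda(g)\leq0=\lambda(g_0)$ for all $g$. Together with (\ref{topbound}), this shows $\lambda_\alpha(g,A)\leq\lambda_\alpha(g_0,A_0)$ for all $(g,A)$.
\end{proof}

\begin{remark}
Lemma \ref{keylemma} needs $\Lambda^-$ as a tensor factor of the coefficient bundle. The tangent bundle has no such factor. This is why the argument does not reach condition \ref{lin}.
\end{remark}

\begin{proof}[Proof of Theorem C]
Stability passes to complexified bundles, by taking real and imaginary parts. Fix $p\in M$. The inequality (\ref{polygon}) is closed and homogeneous, so it suffices to prove it for $\cR(\omega)$ with
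\begin{equation}
\omega=\sum_km_k\,X_k\wedge Y_k .
\end{equation}
Here $X_1,Y_1,X_2,Y_2,\ldots$ are orthonormal vectors at $p$, and the $m_k$ are positive integers. Let $u_k=(X_k-iY_k)/\sqrt2$ and $v=\bigotimes_ku_k^{\otimes m_k}$. A skew-symmetric endomorphism $Z$, acting on tensors as a derivation, satisfies $\langle Zv,v\rangle=i\sum_km_k\langle ZX_k,Y_k\rangle$. Hence the curvature of this tensor power satisfies
\begin{equation}
\langle F_{jl}v,v\rangle=iB_{jl},\qquad B=-\cR(\omega).
\end{equation}

Use normal coordinates $x$ at $p$, and extend $v$ by radial parallel transport to a unit section $s$. Write $\nabla s=i\theta\otimes s+\sigma$, where $\theta$ is a real 1-form and $\sigma$ is orthogonal to $s$. Since $\nabla s$ vanishes at $p$, we have $|\sigma|=O(|x|)$ and $d\theta=B$ at $p$. Since $\theta$ also vanishes in radial directions,
\begin{equation}
\theta=\theta_0+O(|x|^2),\qquad\theta_0=\tfrac12\sum_{j,l}B_{jl}x^jdx^l .
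\end{equation}

For a complex 1-form $\eta$ supported near $p$ and a positive integer $q$, consider $a=\eta\otimes s^{\otimes q}$. The $q$ terms of $\nabla(s^{\otimes q})$ that contain $\sigma$ are orthogonal to each other and to $s^{\otimes q}$. So stability gives
\begin{multline}\label{semiclassical}
0\leq\int_M\Big(|\nabla\eta+iq\,\theta\otimes\eta|^2+q|\sigma|^2|\eta|^2+\Rc(\eta,\bar\eta)\\
+2q\sum_{j,l}\langle F_{jl}s,s\rangle\eta_j\bar\eta_l\Big).
\end{multline}

Let $f_k$ be the rotation numbers of $B$. The Hermitian form $\zeta\mapsto i\sum B_{jl}\zeta_j\bar\zeta_l$ has lowest eigenvalue $-f_1$. Let $\zeta$ be a unit vector realizing it. For a real $\varphi\in C_c^\infty(\R^n)$, take $\eta=\varphi(\sqrt q\,x)\sum\zeta_jdx^j$. Substitute $y=\sqrt q\,x$, multiply (\ref{semiclassical}) by $q^{n/2-1}$, and let $q\to\infty$. On the support of $\eta$, the quantities $q|\theta-\theta_0|$ and $q|\sigma|^2$ stay bounded, so they disappear in the limit, as does the Ricci term. We obtain
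\begin{equation}
0\leq\int_{\R^n}\big(|d\varphi|^2+|\theta_0|^2\varphi^2-2f_1\varphi^2\big)dy .
\end{equation}
In coordinates adapted to $B$ we have $|\theta_0|^2=\frac14\sum_kf_k^2(y_{2k-1}^2+y_{2k}^2)$. The bottom of the spectrum of the harmonic oscillator $-\Lap+|\theta_0|^2$ is $\sum_kf_k$. Thus $2f_1\leq\sum_kf_k$, which is (\ref{polygon}).

In particular, the image of $\cR$ contains no nonzero decomposable form. So it meets the $(n-1)$-dimensional space $e_1\wedge T_pM$ only in zero, and $\dim\ker\cR\geq n-1$.
\end{proof}

\section{ALE spaces and five-manifolds}\label{applications}

\begin{proof}[Proof of Theorem E]
If $g$ is locally hyperk\"ahler, then $S^2_0$ is stable by Lemma \ref{instantonlemma}, applied with the appropriate orientation.

Conversely, assume that $S^2_0$ is stable. If $\Gamma$ is trivial, then $M$ is flat by volume comparison. Otherwise Proposition \ref{aleindex} provides, for one of the two orientations, a nonzero $a\in\ker\cD_+$ with $|a|=O(r^{-3/2})$. By (\ref{kernel}) and Lemma \ref{keylemma}, the form $b=\Phi a$ satisfies
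\begin{equation}
Lb=2W^-b,\qquad\langle Lb,b\rangle\equiv0 .
\end{equation}
Let $\psi_\rho$ be a cutoff function that equals one for $r\leq\rho$, vanishes for $r\geq2\rho$, and has $|\nabla\psi_\rho|\leq C/\rho$. Integration by parts gives
\begin{equation}
Q(\psi_\rho b)=\int_M\big(|\nabla\psi_\rho|^2|b|^2+\psi_\rho^2\langle Lb,b\rangle\big)=O(\rho^{-1}).
\end{equation}
Let $c$ be a compactly supported $S^2_0$-valued 1-form. For large $\rho$, the Cauchy-Schwarz inequality for the nonnegative form $Q$ yields
\begin{equation}
\Big(\int_M\langle Lb,c\rangle\Big)^2\leq Q(\psi_\rho b)\,Q(c).
\end{equation}
Letting $\rho\to\infty$, we find $Lb=0$. By (\ref{pointwise}), $W^-$ vanishes on the nonempty open set $\{a\neq0\}$. By analyticity it vanishes everywhere.
\end{proof}

For Theorem F we first identify the curvature tensors that the polygon inequality allows in dimension five.

\begin{lemma}\label{fivealgebra}
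Let $\mathcal E\subset\Lambda^2\R^5$ be a linear subspace on which $f_1=f_2$. Then $\mathcal E\subset\Lambda^-(\xi^\perp)$ for some unit vector $\xi$ and some orientation of $\xi^\perp$.
\end{lemma}

\begin{proof}
Under $\mathfrak{so}_5\cong\mathfrak{sp}_2$, a 2-form becomes a skew-Hermitian endomorphism of $\mathbb H^2$ with singular values $(f_1\pm f_2)/2$. So the nonzero elements of $\mathcal E$ have quaternionic rank one. If two of them had different images, they would also have different kernels, and their sum would have rank two. Hence all of them have the same image, and $\mathcal E$ lies in one factor of a subalgebra $\mathfrak{sp}_1\oplus\mathfrak{sp}_1\cong\mathfrak{so}_4$.
\end{proof}

The next step turns this pointwise information into a reduction of the holonomy. It uses the classical Riccati equation along a nullity foliation.

\begin{proposition}\label{fiveholonomy}
Let $(M^5,g)$ be compact and Ricci-flat. Assume that at each point the image of $\cR$ lies in $\Lambda^-(\xi^\perp)$ for some oriented hyperplane $\xi^\perp$. Then the restricted holonomy of $g$ lies in $\mathrm{SU}_2$.
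\end{proposition}

\begin{proof}
We may assume that $g$ is not flat. At each point, $\cR$ is a traceless symmetric endomorphism $W$ of $\Lambda^-(\xi^\perp)$, extended by zero. Nonzero anti-self-dual forms are nondegenerate on $\xi^\perp$. So on $U=\{\cR\neq0\}$ the line $\R\xi$ is exactly the nullity space of the curvature, and it depends smoothly on the point. Passing to a double cover of $U$, we regard $\xi$ as a unit vector field.

\emph{Step 1: $\det W\neq0$ on a dense set.} The Bochner formula for the curvature of a Ricci-flat metric has the form $\frac12\Lap|\cR|^2=|\nabla\cR|^2-P(\cR)$, with $P$ an invariant cubic polynomial. An $\mathrm{SO}_3$-invariant cubic in the traceless symmetric matrix $W$ is a multiple of $\det W=\frac13\tr\cR^3$. If this function vanished identically, integration would give $\nabla\cR=0$. But a Ricci-flat locally symmetric metric is flat. So the analytic function $\tr\cR^3$ is nonzero on a dense set.

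\emph{Step 2: the shape of $C=\nabla\xi$.} Differentiating $\Rm(X,Y)\xi=0$ and using the second Bianchi identity gives
\begin{equation}
\Rm(X,Y)CZ+\Rm(Y,Z)CX+\Rm(Z,X)CY=0 .
\end{equation}
Taking $Z=\xi$ shows that $C\xi$ lies in the nullity space. It is also orthogonal to $\xi$, so $\nabla_\xi\xi=0$. Hence $\Lambda^\pm(\xi^\perp)$ are parallel along $\xi$, and $\nabla_\xi\cR$ is again a symmetric endomorphism of $\Lambda^-(\xi^\perp)$, extended by zero. The second Bianchi identity for the triple $(\xi,X,Y)$ reads
\begin{equation}\label{transport}
\nabla_\xi\cR=-\cR\circ\hat C,\qquad\hat C(X\wedge Y)=CX\wedge Y+X\wedge CY .
\end{equation}

On $\xi^\perp$ write $C=h\,\mathrm{Id}+A_++A_-+S$, with $A_\pm\in\Lambda^\pm$ and $S$ traceless symmetric. Then $\hat C=2h+\ad A_++\ad A_-+\hat S$. Here $\hat S$ interchanges $\Lambda^\pm$, and its restriction to $\Lambda^+$ determines $S$.

Consider a point where $\det W\neq0$. The right-hand side of (\ref{transport}) must vanish on $\Lambda^+$, so $S=0$. It must also be symmetric, so $W$ anticommutes with $\ad A_-$. In an eigenbasis of $W$ this says $(w_\beta+w_\gamma)(\ad A_-)_{\beta\gamma}=0$. For $\beta\neq\gamma$, the number $-(w_\beta+w_\gamma)$ is the third eigenvalue of $W$, which is nonzero. So $A_-=0$.

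By Step 1 and continuity, $S$ and $A_-$ vanish on all of $U$. Thus, on $\xi^\perp$,
\begin{equation}
C=h\,\mathrm{Id}+A_+,\qquad A_+^2=-k^2\,\mathrm{Id},\qquad\nabla_\xi W=-2hW
\end{equation}
for a function $k\geq0$.

\emph{Step 3: $C=0$.} Let a prime denote differentiation along $\xi$. Since $\xi$ is geodesic and lies in the nullity space, $C'=-C^2$. That is,
\begin{equation}
h'=k^2-h^2,\qquad(k^2)'=-4hk^2 .
\end{equation}
The function $y=1/|W|$ therefore satisfies
\begin{equation}
y'=2hy,\qquad y''=2(h^2+k^2)y,\qquad y'''=0 .
\end{equation}
So $y$ is a polynomial along each integral curve. In particular $|W|$ cannot tend to zero in finite time, and since $M$ is compact the flow of $\xi$ is complete.

Because $\operatorname{div}\xi=4h$, this flow preserves the finite measure $|W|^2dV$. By the Poincar\'e recurrence theorem, the polynomial $y$ is constant along almost every orbit. Hence $h=k=0$ almost everywhere on $U$, and by continuity everywhere on $U$.

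Thus $\xi$ is parallel on $U$, and the curvature takes values in the parallel bundle $\Lambda^-(\xi^\perp)\cong\mathfrak{su}_2$. By the Ambrose-Singer theorem, the local holonomy at points of $U$ lies in $\mathrm{SU}_2$. For an analytic metric it agrees with the restricted holonomy \cite[Sec. II.10]{KN}.
\end{proof}

\begin{proof}[Proof of Theorem F]
Assume that all tensor bundles of the Ricci-flat manifold $M$ are stable. If $n\leq3$, then $M$ is flat.

Let $n=4$, and orient $M$ locally. By Theorem C, every form in the image of $\cR$ has $f_1=f_2$, so it is self-dual or anti-self-dual. This image is $\operatorname{im}W^+\oplus\operatorname{im}W^-$. Hence $|W^+||W^-|\equiv0$, and by analyticity $g$ is locally hyperk\"ahler.

If $n=5$ and $M$ is compact, then Theorem C, Lemma \ref{fivealgebra} and Proposition \ref{fiveholonomy} show that the restricted holonomy lies in $\mathrm{SU}_2$.

In each case the holonomy group of the universal cover fixes a nonzero spinor. The converse for compact $M$ is Lemma \ref{spinorlemma}.
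\end{proof}

\begin{remark}
Proposition \ref{fiveholonomy} is not a local statement. The Ricci-flat cone over $\C P^2$ satisfies its pointwise hypothesis, but has no parallel vector field. We do not know whether full stability characterizes special holonomy for compact Ricci-flat manifolds of dimension $n\geq6$.
\end{remark}

\appendix

\section{Parallel spinors imply full stability}

The following is the argument of Wang \cite{Wa} and Dai-Wang-Wei \cite{DWW}, written for an arbitrary tensor bundle.

\begin{lemma}\label{spinorlemma}
If the universal cover of a compact Riemannian manifold has a nonzero parallel spinor, then all tensor bundles are stable.
\end{lemma}

\begin{proof}
The metric is Ricci-flat. So a finite cover is the Riemannian product of a simply connected manifold and a flat torus \cite[Cor. 6.67]{Be}, and it carries a parallel spinor $\psi$ of unit length. It suffices to prove stability on this cover.

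The map $\Psi a=\sum_i(e_i\cdot\psi)\otimes a_i$ is a parallel isometric embedding of $T^*M\otimes V$ into the spinors with values in $V$. The pair symmetry of $\Rm$ and the identity $\Rm(X,Y)\psi=0$ give $\sum_{j,k}(e_je_k\cdot\psi)\otimes F_{jk}=0$. Combine this with $e_je_ke_i=e_ie_je_k+2\delta_{ij}e_k-2\delta_{ik}e_j$ and the Lichnerowicz formula for the twisted Dirac operator $D$. The result is
\begin{align}
D^2\Psi a&=\Psi\nabla^*\nabla a+\tfrac12\sum_{i,j,k}(e_je_ke_i\cdot\psi)\otimes F_{jk}a_i\nonumber\\
&=\Psi\nabla^*\nabla a+2\sum_{i,k}(e_k\cdot\psi)\otimes F_{ik}a_i=\Psi L_Va .
\end{align}
Hence $Q_V(a)=\norm{D\Psi a}_{L^2}^2\geq0$.
\end{proof}

\end{document}
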